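\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\vd}{\mathbf d}
\newcommand{\vp}{\mathbf p}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}

\title{Distinct degrees and homogeneous sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\hom(G)$ for the size of a largest clique or independent set in a graph $G$, and $f(G)$ for the largest number of distinct degrees in an induced subgraph of $G$. Long and Ploscaru proved that if $G$ has $n$ vertices, $m\geq n^{1/2}$ and $\hom(G)\leq m$, then $f(G)=\Omega\big((n/m)/\log^{7/2}(n/m)\big)$. We give a short elementary proof, which also lowers the exponent $7/2$ to $1$. It consists of a greedy selection and a count of edges in the discrete cube.

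A continuous version of the count removes the logarithm altogether. This gives the sharp bound $f(G)=\Omega(n/m)$, conjectured by Narayanan and Tomon.
\end{abstract}

\section{Introduction}

This paper concerns the fact that a graph without large cliques or independent sets must have an induced subgraph with many different degrees. The two parameters involved are
\begin{align*}
\hom(G)&:=\max\big\{|S| : S\subset V(G)\text{ is a clique or an independent set}\big\},\\
f(G)&:=\max_{S\subset V(G)}\big|\{d_{G[S]}(v):v\in S\}\big|.
\end{align*}

Their study goes back to Erd\H{o}s, Faudree and S\'os (see \cite{Erdos}), who asked whether $f(G)=\Omega(n^{1/2})$ for $n$-vertex graphs with $\hom(G)=O(\log n)$. Bukh and Sudakov \cite{BS} showed that this is so, and Jenssen, Keevash, Long and Yepremyan \cite{JKLY} later obtained the correct order $n^{2/3}$.

For general graphs, Narayanan and Tomon \cite{NT} proved that $f(G)=\Omega\big((n/\hom(G))^{1/2}\big)$. They conjectured that the square root can be dropped once $\hom(G)\geq n^{1/2}$. Nothing better is possible, since the complete $k$-partite graph with parts of size $n/k\geq k$ has $\hom(G)=n/k$ and $f(G)\leq k$. The conjecture was verified for $\hom(G)=\Omega(n/\log n)$ in \cite{NT} and for $\hom(G)\geq n^{9/10}$ in \cite{JKLY}. Long and Ploscaru \cite[Theorem 1.1]{LP} then covered the whole range at a polylogarithmic cost: if $m\geq n^{1/2}$ and $\hom(G)\leq m$, then
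\begin{equation}\label{eqn:LP}
f(G)=\Omega\bigg(\frac{n/m}{\log^{7/2}(n/m)}\bigg).
\end{equation}
Their argument, the only one we know of, builds probability distributions on $[0.1,0.9]^{V(G)}$. It uses two inductions, a passage to a nearly regular subgraph and a case analysis of how neighbourhoods cluster. In \cite{LP2} they extend this machinery to the range $\hom(G)\leq n^{1/2}$.

Our main aim is a short proof of \eqref{eqn:LP}, in the following stronger form.

\begin{thm}\label{thm:main}
If $n^{1/2}\leq m\leq n$ and $G$ is an $n$-vertex graph with $\hom(G)\leq m$, then
$$f(G)\geq\frac{n/m}{3+12\log_2(n/m)}.$$
\end{thm}

Replacing one counting step by a volume computation gives the full conjecture, as it is stated in \cite{LP}.

\begin{thm}\label{thm:sharp}
If $m\geq n^{1/2}$ and $G$ is an $n$-vertex graph with $\hom(G)\leq m$, then $f(G)\geq n/(300m)$.
\end{thm}

The case $m=n^{1/2}$ yields the following, which is again tight up to the constant.

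\begin{cor}
If $G$ has $n$ vertices then $\max\{\hom(G),f(G)\}\geq n^{1/2}/300$.
\end{cor}

As in \cite{BS}, we fix a set $U$ of vertices and look for an induced subgraph in which few pairs from $U$ have equal degree. Earlier arguments separate a pair $u,v$ by using many vertices of $N(u)\triangle N(v)$. We use just one, a \emph{witness}, and ask only that different pairs have different witnesses. A set $U$ of size $n/(3m)$ with this property can be found greedily.

One witness per pair is enough because we average over the \emph{degree vectors} that $U$ can have, counting each vector once however many subgraphs produce it. With one subgraph chosen to represent each vector, every equality between the degrees of $u$ and $v$ can be charged to an edge of the discrete cube in the direction of their witness. There are few degree vectors, so their representatives span a subgraph of the cube with small average degree.

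Two ingredients are borrowed. Bounding neighbourhood distances in terms of $\hom(G)$, as in \eqref{eqn:upper} below, follows Narayanan and Tomon \cite{NT}. Representing a sum by its lexicographically first expression is the device used by Gyarmati, Matolcsi and Ruzsa \cite{GMR} to prove submultiplicativity of sumsets.

Section \ref{sec:tools} records three standard facts. Section \ref{sec:cube} turns witnesses into distinct degrees, and Section \ref{sec:building} finds the witnesses, which completes the proof of Theorem \ref{thm:main} and of \eqref{eqn:LP}. Section \ref{sec:sharp} is needed only for Theorem \ref{thm:sharp}, and Section \ref{sec:remarks} discusses the limits of the method.

\medskip
\noindent\textbf{Notation.} For a vertex $u$ and a set $S\subset V(G)$, let $N^S(u)$ be the set of neighbours of $u$ in $S$ and let $d^S(u):=|N^S(u)|$. A \emph{tie} of a vector $\vx\in\R^U$ is an unordered pair of distinct elements $u,v\in U$ with $x_u=x_v$.

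\section{Tools}\label{sec:tools}

We start with the Caro--Wei bound \cite{Caro,Wei}. It follows by ordering the vertices at random and keeping those which precede all their neighbours.

\begin{thm}[\textbf{Caro--Wei}]\label{thm:CW}
Every graph $H$ has an independent set of size at least $\sum_{v\in V(H)}1/(d_H(v)+1)$.
\end{thm}

Next, a vector with few ties takes many values.

\begin{lem}\label{lem:ties}
If $|U|=k\geq1$ and $\vx\in\R^U$ has at most $\alpha k$ ties, then $\vx$ has at least $k/(1+2\alpha)$ distinct entries.
\end{lem}

\begin{proof}
If the distinct entries occur $k_1,\ldots,k_q$ times, then by the Cauchy--Schwarz inequality $k^2/q\leq\sum_i k_i^2=k+2\sum_i\binom{k_i}{2}\leq(1+2\alpha)k$.
\end{proof}

The last fact is a weak form of the edge-isoperimetric inequality for the cube \cite{Harper}. Given a family $\mathcal F$ of subsets of a finite set $Z$, an \emph{edge of $\mathcal F$ in direction $z$} is a pair of members $S$ and $S\cup\{z\}$ of $\mathcal F$ with $z\notin S$.

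\begin{lem}\label{lem:cube}
A non-empty family $\mathcal F$ has at most $|\mathcal F|\log_2|\mathcal F|$ edges in total.
\end{lem}

\begin{proof}
We use induction, the case $|\mathcal F|=1$ being trivial. Choose $z$ lying in some but not all members, and split $\mathcal F$ accordingly into parts of sizes $1\leq a\leq b$. The edges between the parts form a matching, so the total number of edges is at most
\[
a+a\log_2a+b\log_2b=a\log_2(2a)+b\log_2b\leq(a+b)\log_2(a+b).\qedhere
\]
\end{proof}

\section{Degree vectors and the discrete cube}\label{sec:cube}

The following notion links the two halves of the proof.

\begin{dfn}
A set $U\subset V(G)$ is \emph{witnessed} if each unordered pair of distinct vertices $u,v\in U$ can be assigned a vertex of $V(G)\setminus U$ adjacent to exactly one of them, called its \emph{witness}, so that different pairs receive different witnesses.
\end{dfn}

Single vertices are witnessed, and so are subsets of witnessed sets. Given a witnessed set $U$ of size $k$, fix an assignment of witnesses and let $Z$ be the set of these $\binom k2$ vertices. For $z\in Z$ let $\vz\in\{0,1\}^U$ be the indicator vector of $N^U(z)$. For $S\subset Z$, the degrees of the vertices of $U$ in $G[U\cup S]$ form the \emph{degree vector}
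\begin{equation}\label{eqn:degree-vector}
\vd(S):=\big(d^{U\cup S}(u)\big)_{u\in U}=\vd(\emptyset)+\sum_{z\in S}\vz .
\end{equation}

\begin{thm}\label{thm:count}
If $G$ has a witnessed set $U$ of size $k\geq1$, then $f(G)\geq k/(1+4\log_2k)$.
\end{thm}

\begin{proof}
Let $X:=\{\vd(S):S\subset Z\}$. Each coordinate takes at most $|Z|+1\leq k^2$ values on $X$, so $|X|\leq k^{2k}$.

Give the vertices of $Z$ the weights $1,2,4,\ldots$, so that different sets $S\subset Z$ have different total weights $\wt(S)$. For $\vx\in X$ let $S_{\vx}$ be the lightest set with $\vd(S_{\vx})=\vx$, and put $\mathcal F:=\{S_{\vx}:\vx\in X\}$. Then $|\mathcal F|=|X|$.

\medskip
\noindent\textbf{Claim.} \emph{If $z$ is the witness of $\{u,v\}$, then the number of $\vx\in X$ with $x_u=x_v$ is at most the number of edges of $\mathcal F$ in direction $z$.}
\medskip

Since $z$ is adjacent to exactly one of $u$ and $v$, a line in $\R^U$ parallel to $\vz$ contains only one point with $x_u=x_v$. It therefore suffices to find a different edge in direction $z$ for each such line $L$ that meets $X$.

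Order $L\cap X$ in the direction of $\vz$. Its first point $\vx$ has $z\notin S_{\vx}$, as otherwise $\vx-\vz=\vd(S_{\vx}\setminus\{z\})$ would be an earlier one. So we may let $\vy$ be the last point of $L\cap X$ with $z\notin S_{\vy}$. Then $\vy+\vz=\vd(S_{\vy}\cup\{z\})$ lies in $L\cap X$, and $z\in S_{\vy+\vz}$ by the choice of $\vy$. Hence also $\vy=\vd(S_{\vy+\vz}\setminus\{z\})$. The minimality of $S_{\vy+\vz}$ and then that of $S_{\vy}$ give
$$\wt(S_{\vy+\vz})\leq\wt(S_{\vy})+\wt(\{z\})\leq\wt(S_{\vy+\vz}).$$
Thus $S_{\vy+\vz}=S_{\vy}\cup\{z\}$, and these two members of $\mathcal F$ form an edge in direction $z$. This edge determines $\vy$ and hence $L$, which proves the claim.

Different pairs have different witnesses, so summing the claim over all pairs counts each edge of $\mathcal F$ at most once. By Lemma \ref{lem:cube}, the vectors in $X$ have at most $|X|\log_2|X|$ ties altogether. One of them therefore has at most $\log_2|X|\leq2k\log_2k$ ties, and Lemma \ref{lem:ties} finishes the proof.
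\end{proof}

\section{Building witnessed sets}\label{sec:building}

The hypothesis on $\hom(G)$ is used only in the next lemma.

\begin{lem}\label{lem:build}
If $m\geq n^{1/2}$ and $G$ is an $n$-vertex graph with $\hom(G)\leq m$, then $G$ has a witnessed set of size at least $n/(3m)$.
\end{lem}

\begin{proof}
Let $U$ be a largest witnessed set and $Z$ its set of witnesses. Put $k:=|U|$ and $W:=V(G)\setminus(U\cup Z)$. For $u\in U$ and $w\in W$, the unused vertices which could witness $\{u,w\}$ form the set
$$D(u,w):=\big(N^W(u)\triangle N^W(w)\big)\setminus\{w\}.$$

First fix $w\in W$, and list $U$ as $u_1,\ldots,u_k$ with $|D(u_i,w)|$ non-decreasing. If $|D(u_i,w)|\geq i$ for all $i$, then we could pick distinct vertices from $D(u_1,w),\ldots,D(u_k,w)$ in turn, and $U\cup\{w\}$ would be witnessed. So $|D(u_i,w)|+1\leq i$ for some $i$, and the terms for $u_1,\ldots,u_i$ already give
\begin{equation}\label{eqn:lower}
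\sum_{u\in U}\frac1{|D(u,w)|+1}\geq1 .
\end{equation}

Now fix $u\in U$. Let $H_1:=G[W\setminus N^W(u)]$ and let $H_2$ be the complement of $G[N^W(u)]$. Each $w\in W$ lies in one of these two graphs, and all its neighbours in that graph belong to $D(u,w)$. Neither graph has an independent set of size greater than $m$, so Theorem \ref{thm:CW} gives
\begin{equation}\label{eqn:upper}
\sum_{w\in W}\frac1{|D(u,w)|+1}\leq2m .
\end{equation}

Summing \eqref{eqn:lower} over $w$ and \eqref{eqn:upper} over $u$, we get $|W|\leq2km$. Hence
$$n=k+\binom k2+|W|\leq k^2+2km.$$
If $k\leq m$ this gives $k\geq n/(3m)$, and otherwise $k>m\geq n/m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Lemma \ref{lem:build} there is a witnessed set of size exactly $k:=\lceil n/(3m)\rceil$. As $n/m\geq1$, we have $n/(3m)\leq k\leq n/m$. Now apply Theorem \ref{thm:count}.
\end{proof}

\section{The Narayanan--Tomon conjecture}\label{sec:sharp}

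The logarithm in Theorem \ref{thm:count} comes from $\log_2|X|$. To prove Theorem \ref{thm:sharp} we replace $X$ by a convex body of \emph{expected} degree vectors, whose dimension then plays the part of $\log_2|X|$. Separating expected degrees first and sampling the subgraph afterwards is the strategy of \cite{JKLY} and \cite{LP}. The difference here is that the vector of expected degrees is chosen uniformly.

In place of Lemma \ref{lem:cube} we use the classical volume formula for zonotopes (see, for example, equation (5) in \cite{Ball}). By convention, a point has $\vol_0$ equal to $1$.

\begin{thm}\label{thm:zonotope}
Let $r\geq 1$ and let $K\subset\R^r$ be an $r$-dimensional Minkowski sum of segments of lengths $\lambda_1,\ldots,\lambda_N>0$. If $K_i$ is the orthogonal projection of $K$ along the $i$th segment, then
$$\sum_{i=1}^N\lambda_i\vol_{r-1}(K_i)=r\vol_r(K).$$
\end{thm}

To return from expected degrees to actual ones we use a routine Littlewood--Offord type estimate. For $t\geq1$ define $g_t(s):=6\sqrt t/\max\{t,s^2\}$, and note that $\int_{\R}g_t(s)\,ds=24$ for every $t$.

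\begin{lem}\label{lem:local}
Let $t\geq1$ and let $\xi_1,\ldots,\xi_t$ be independent Bernoulli variables with means in $[1/4,3/4]$. If $Y=c\pm\xi_1\pm\cdots\pm\xi_t$ for a constant $c$ and fixed signs, then $\bP(Y=0)\leq g_t(\bE Y)$.
\end{lem}

\begin{proof}
Write $Y=c+Y_1+Y_2$, where $Y_1$ is the sum of the first $\lfloor t/2\rfloor$ signed terms and $Y_2$ is the sum of the rest. We first check that each of $Y_1,Y_2$ takes any given value with probability at most $3/\sqrt t$. This is trivial for $t=1$, and otherwise each has at least $t/3$ terms. For $|\theta|\leq1/2$ and $p\in[1/4,3/4]$ we have
$$\big|1-p+pe^{\pm2\pi i\theta}\big|^2=1-4p(1-p)\sin^2(\pi\theta)\leq1-3\theta^2\leq e^{-3\theta^2}.$$
By Fourier inversion, the probability is thus at most $\int_{\R}e^{-t\theta^2/2}\,d\theta=\sqrt{2\pi/t}\leq3/\sqrt t$.

Let $\mu:=\bE Y$. If $Y=0$ then $|Y_j-\bE Y_j|\geq|\mu|/2$ for some $j\in\{1,2\}$. As $Y_j$ has variance at most $t/4$, Chebyshev's inequality bounds the probability of this deviation by $t/\max\{t,\mu^2\}$. Given $Y_j$, the event $Y=0$ prescribes the value of the independent sum $Y_{3-j}$. Therefore
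\[
\bP(Y=0)\leq2\cdot\frac{t}{\max\{t,\mu^2\}}\cdot\frac3{\sqrt t}=g_t(\mu).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:volume}
If $G$ has a witnessed set $U$ of size $k\geq 1$, then $f(G)\geq k/97$.
\end{thm}

\begin{proof}
We may assume that $k\geq2$. With the notation of \eqref{eqn:degree-vector}, let
$$K:=\Big\{\vd(\emptyset)+\sum_{z\in Z}p_z\vz\ :\ \vp\in[1/4,3/4]^Z\Big\}.$$
This is a sum of segments of Euclidean lengths $\|\vz\|/2>0$. We work in its affine hull, whose dimension $r$ satisfies $1\leq r\leq k$. Let $K_z$ be the orthogonal projection of $K$ along $\vz$, and set $\ell_z:=\|\vz\|\vol_{r-1}(K_z)/\vol_r(K)$. By Theorem \ref{thm:zonotope},
\begin{equation}\label{eqn:sum}
\sum_{z\in Z}\ell_z=2r\leq2k .
\end{equation}

Choose $\vx\in K$ uniformly at random. Let $\vp\in[1/4,3/4]^Z$ be the lexicographically least vector representing $\vx$, which is a measurable function of $\vx$. Then form $S\subset Z$ by including each $z$ independently with probability $p_z$. By \eqref{eqn:degree-vector} we have $\bE[\vd(S)\mid\vx]=\vx$.

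Fix a pair $\{u,v\}\subset U$ with witness $z$. For any interval $J$, the slab defined by $x_u-x_v\in J$ meets each line parallel to $\vz$ in a segment of length $|J|\,\|\vz\|$. By Fubini's theorem, its intersection with $K$ has volume at most $|J|\,\|\vz\|\vol_{r-1}(K_z)$. The random variable $x_u-x_v$ therefore has a density bounded by $\ell_z$.

Conditional on $\vx$, Lemma \ref{lem:local} applies to $Y:=\vd(S)_u-\vd(S)_v$ with $t:=|N^Z(u)\triangle N^Z(v)|\geq1$. Since $t$ does not depend on $\vx$, we obtain
$$\bP(Y=0)\leq\bE\big[g_t(x_u-x_v)\big]\leq\ell_z\int_{\R}g_t(s)\,ds=24\ell_z .$$

Different pairs have different witnesses, so by \eqref{eqn:sum} the expected number of ties of $\vd(S)$ is at most $48k$. Some $S$ gives at most this many ties, and Lemma \ref{lem:ties} applies with $\alpha=48$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Lemma \ref{lem:build} and Theorem \ref{thm:volume} give $f(G)\geq n/(291m)$.
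\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Taking $m=\max\{\hom(G),n^{1/2}\}$ in Theorem \ref{thm:sharp} shows that every $n$-vertex graph satisfies
$$f(G)\geq\frac1{300}\min\Big\{\frac n{\hom(G)},\ n^{1/2}\Big\}.$$
We have not tried to optimise the constant.

A witnessed set of size $k$ and its witnesses occupy $\binom{k+1}2$ vertices, so the method as it stands cannot go beyond order $n^{1/2}$. In particular, it does not recover the bound $f(G)\geq(n^2/\hom(G))^{1/3}\,n^{-o(1)}$, proved in \cite{LP2} for $\hom(G)\leq n^{1/2}$. It would be interesting to know whether allowing several witnesses per pair, each shared by a limited number of pairs, leads to a similarly short proof in that range.

\end{document}
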